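\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=27mm]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}\newcommand{\PGSp}{\mathrm{PGSp}}
\newcommand{\SO}{\mathrm{SO}}\newcommand{\Oo}{\mathrm{O}}
\newcommand{\Un}{\mathrm{U}}\newcommand{\GU}{\mathrm{GU}}
\newcommand{\Spin}{\mathrm{Spin}}\newcommand{\GSpin}{\mathrm{GSpin}}
\newcommand{\Hom}{\mathrm{Hom}}\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Ind}{\mathrm{Ind}}\newcommand{\St}{\mathrm{St}}
\newcommand{\Ad}{\mathrm{Ad}}\newcommand{\simi}{\mathrm{sim}}
\newcommand{\cD}{\mathcal{D}}\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}\newcommand{\ep}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
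\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Galois periods and the Prasad conjecture for all irreducible representations of $\GSp_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/F$ be a quadratic extension of $p$-adic fields. For every irreducible representation of $\GSp_4(E)$ we compute the multiplicity of invariant linear forms, and all higher Ext groups, with respect to $\GSp_4(F)$ and its inner form. The multiplicities were known for generic $L$-packets by work of Lu. We deduce a form of the Prasad conjecture for $\GSp_4$ with no genericity hypothesis, and show that this form is false for $\GSp_{2n}$ when $n\geq4$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Fix a quadratic extension $E/F$ of $p$-adic fields, with $p$ arbitrary. Write $\sigma$ for its nontrivial automorphism and $\omega_{E/F}$ for its quadratic character. Put
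\[G=\GSp_4(E),\qquad H^+=\GSp_4(F),\qquad H^-=\GSp_{1,1}(F)=\GU_2(D),\]
where $D$ is the quaternion division algebra over $F$. The distinction problem asks for $\dim\Hom_{H^\ep}(\tau,\chi)$, where $\tau$ is an irreducible smooth representation of $G$ and $\chi$ is a character of $H^\ep$. Every such $\chi$ factors through the similitude character and extends to $G$. After a twist we may therefore take $\chi=1$, and assume that \emph{the central character $\omega$ of $\tau$ is trivial on $F^\times$}. Following \cite{PrExt} we include the derived functors, and set
\[p^\ep(\tau)=\sum_{i\geq0}\dim\Ext^i_{H^\ep/F^\times}(\tau,\C)\,t^i .\]

Prasad \cite[Conjecture 2]{Pr15} predicts the multiplicities for a Galois pair in terms of base change of $L$-parameters, provided that the $L$-packet is generic. Under this hypothesis Lu \cite{Lu} computed the constant term of $p^\ep(\tau)$ by the theta correspondence and compared it with the conjecture. For other groups there are results on discrete series packets \cite{BP18,BPW}, on generic representations \cite{FLO,BP22} and on induced representations \cite{MO}. Boisseau \cite{Bo} has recently given a distinction criterion for unramified representations of Arthur type on unramified symmetric varieties of split groups. In this paper we remove the genericity hypothesis from Lu's theorem and compute the whole polynomial $p^\ep(\tau)$.

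Let $\nu=|\cdot|_E$. For a representation $\pi$ of $\GL_1(E)$ or $\GL_2(E)$ put
\[\pi^*=(\pi^\sigma)^\vee,\qquad \pi'=\pi^\vee\otimes(\omega\circ\det).\]
We write $\pi(x,y)$ for the principal series of $\GL_2(E)$, $\one_\mu$ for $\mu\circ\det$, and $\St_\mu$ for the twisted Steinberg representation. An irreducible representation of $\GL_2(E)$ is \emph{elliptic} if it is essentially square-integrable or one-dimensional. The irreducible $\GL_2(F)$-distinguished representations form two disjoint sets:
\begin{itemize}
\item $\cD$, those which are also $D^\times$-distinguished. These are the square-integrable representations with conjugate-orthogonal parameter, the $\one_\mu$ with $\mu|_{F^\times}=1$, and the irreducible $\pi(x,x^*)$.
\item $\cZ$, the $\pi(x,y)$ with $x\neq y$ and $x|_{F^\times}=y|_{F^\times}=1$.
\end{itemize}
We use the Langlands correspondence of \cite{GT}, and the classification of \cite{ST} with the labels I--XI of \cite[Tables A.1, A.7]{RS}. The irreducible representations of $G$ with central character $\omega$ form three disjoint families.
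\begin{enumerate}[(A)]
\item The supercuspidals with irreducible parameter, and types IV and IX. In type IV the Weil group acts by $\mu(\nu^{3/2}+\nu^{1/2}+\nu^{-1/2}+\nu^{-3/2})$ with $\mu^2=\omega$. In type IX it acts by $\phi_\rho(\nu^{1/2}+\nu^{-1/2})$, where $\rho\cong\rho'$ is supercuspidal and $\omega_\rho\neq\omega$.
\item The supercuspidals with reducible parameter, and types I, II, V, VI, VIII, X, XI. The parameter is $\phi_{\pi_1}\oplus\phi_{\pi_2}$ for a unique unordered pair of irreducible representations of $\GL_2(E)$ with central character $\omega$, possibly one-dimensional. Let $\tau(\pi_1,\pi_2)$ be the member of the packet attached to the trivial character of the component group. There is a second member $\tau^-(\pi_1,\pi_2)$ exactly when both $\pi_i$ are square-integrable.
\item Types III and VII. These are the irreducible representations $I_Q(\pi)$ induced from the Klingen parabolic subgroup with $\pi$ elliptic and $\omega_\pi\neq\omega$. The parameter is $\phi_\pi\oplus\phi_{\pi'}$.
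\end{enumerate}

\begin{theorem}\label{main}
Let $\tau$ be any irreducible representation of $\GSp_4(E)$ with $\omega|_{F^\times}=1$. Then $p^\pm(\tau)$ are given by the following table, and both vanish if $\tau$ is not listed.
\[\renewcommand{\arraystretch}{1.15}
\begin{array}{l|l|l|c|c}
&\tau&\text{condition}&p^+&p^-\\ \hline
\mathrm{A1}&\text{supercuspidal in (A)}&\phi_\tau\text{ conjugate-orthogonal}&1&1\\
\mathrm{A2}&\mathrm{IVa,\ IVc}&\mu|_{F^\times}=\omega_{E/F}&1&1\\
\mathrm{A3}&\mathrm{IVb,\ IVd}&\mu|_{F^\times}=1&1&1\\
\mathrm{A4}&\mathrm{IXa}&\phi_\rho\text{ conjugate-symplectic}&1&1\\
\mathrm{A5}&\mathrm{IXb}&\phi_\rho\text{ conjugate-orthogonal}&1&1\\ \hline
\mathrm{B1}&\tau(\pi_1,\pi_2)&\pi_1,\pi_2\in\cD,\text{ not as in B2}&2&2\\
\mathrm{B2}&\tau(\pi,\pi)&\pi\in\cD\text{ elliptic}&2&1\\
\mathrm{B3}&\tau(\pi_1,\pi_2)&\pi_1\in\cZ,\ \pi_2\in\cD&1+t&1+t\\
\mathrm{B4}&\tau(\pi_1,\pi_2)&\pi_1,\pi_2\in\cZ,\ \pi_1\not\cong\pi_2&(1+t)^2&0\\
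\mathrm{B5}&\tau(\pi,\pi^*)&\pi\notin\cD\text{ not elliptic}&1+t&0\\
\mathrm{B6}&\tau(\pi,\pi^*)&\pi\notin\cD\text{ elliptic}&1&0\\
\mathrm{B7}&\tau^-(\pi,\pi)&\pi\in\cD&t&0\\
\mathrm{B8}&\tau^-(\pi,\pi^*)&\pi\notin\cD&0&1\\
\mathrm{B9}&\tau(\St_\mu,\one_{\mu^*})&\mu|_{F^\times}\neq\omega_{E/F}&t&0\\
\mathrm{B10}&\tau(\St_\mu,\one_{\mu^*})&\mu|_{F^\times}=\omega_{E/F}&0&1\\ \hline
\mathrm{C1}&I_Q(\pi)\text{ in (C)}&\pi^*\cong\pi'&1&1\\
\mathrm{C2}&I_Q(\pi)\text{ in (C)}&\pi\in\cD,\ \pi\not\cong\pi'&1+t&0
\end{array}\]
\end{theorem}

For nongeneric packets the formula of \cite{Pr15} fails already for $\GL_2$ \cite[\S6.1]{Lu}. We repair it for $\GSp_4$ by adding one datum to the parameter. Let $(\lambda,N)$ be the Weil--Deligne parameter of $\tau$, so that $\Ad\lambda(w)N=|w|N$. Choose $\xi$ in general position in the vector space
\begin{equation}\label{conormal}
\{\xi\in\mathfrak{sp}_4(\C):\ \Ad\lambda(w)\xi=|w|^{-1}\xi,\ [N,\xi]=0\}.
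\end{equation}
This space is zero exactly when the packet is generic. It is the conormal space used by Vogan \cite{Vo} and in \cite{CFMMX} to study Arthur packets. Let $\sigma$ act on $\GSp_4(\C)$ by $g\mapsto g/\simi(g)$. A \emph{lift} of $(\lambda,N,\xi)$ is an extension of $\lambda$ to an $L$-homomorphism $\tilde\lambda:W_F\to\GSp_4(\C)\rtimes\langle\sigma\rangle$ such that
\[\Ad\tilde\lambda(w)N=|w|N,\qquad \Ad\tilde\lambda(w)\xi=\omega_{E/F}(w)|w|^{-1}\xi .\]
Lifts are counted up to conjugation by the centralizer of $(\lambda,N,\xi)$. When $\xi=0$ they are the lifts considered by Prasad. The condition on $\xi$ is in the spirit of the relevance conditions of \cite{GGP,BZSV,Bo}.

Fix $s\in W_F\smallsetminus W_E$. The lifts with $\tilde\lambda(s)=A\sigma$ and $A\in\Sp_4(\C)$ form the variety
\begin{equation}\label{defY}
Y(\tau)=\left\{A\in\Sp_4(\C):\ \begin{aligned}&A\lambda(w)A^{-1}=\omega(w)\lambda(sws^{-1}),\quad A^2=\lambda(s^2),\\ &ANA^{-1}=|s|N,\quad A\xi A^{-1}=-|s|^{-1}\xi\end{aligned}\right\}.
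\end{equation}
The centralizer $S$ of $(\lambda,N,\xi)$ in $\Sp_4(\C)$ acts on $Y(\tau)$ by conjugation. The character of the component group that labels $\tau$ pulls back to a character $\eta_\tau$ of $S$. Let $H^k(Y(\tau))[\eta,\ep]$ be the subspace of rational cohomology on which $S$ acts by $\eta$ and the involution $A\mapsto-A$ acts by $\ep$. It carries Deligne's weight filtration $W$.

\begin{theorem}\label{galois}
Let $\tau$ be irreducible with $\omega|_{F^\times}=1$. If $\tau$ is not of the form $\tau(\St_\mu,\one_{\mu^*})$, then for both signs $\ep$ and all $i$,
\begin{equation}\label{formula}
\dim\Ext^i_{H^\ep/F^\times}(\tau,\omega_{E/F})=\sum_k\dim\mathrm{Gr}^W_{k+i}H^k(Y(\tau))[\eta_\tau,\ep].
\end{equation}
For $\ep=+$ and $i=0$ the identity holds for every $\tau$. For each $\tau(\St_\mu,\one_{\mu^*})$ it fails for exactly one pair $(\ep,i)$.
\end{theorem}

Taking $\omega=1$ gives a formula for each pure inner form of $\PGSp_4$ separately. It covers all generic packets, whereas \cite[Theorem 1.3]{Lu} is stated for discrete series. In degree zero we get a count of lifts.

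\begin{corollary}\label{count}
For every irreducible $\tau$, the dimension of $\Hom_{\GSp_4(F)}(\tau,\omega_{E/F})$ is $0$ if $\eta_\tau\neq1$. If $\eta_\tau=1$, it is the number of lifts of $(\lambda,N,\xi)$, with one modification. If $\tau=\tau(\pi(b,b),\pi_2)$, where $b|_{F^\times}=\omega_{E/F}$ and $\pi_2$ is $(D^\times,\omega_{E/F})$-distinguished, then there is a single lift and it must be counted twice.
\end{corollary}

\begin{remark}
The representations in the last sentence are generic, so the same modification is needed in \cite[Theorem 1.2]{Lu}. For them, the two lifts written down in \cite[\S6.3.3]{Lu} are conjugate.
\end{remark}

The variety $Y(\tau)$ makes sense for $\GSp_{2n}$, with $\Spin_{2n+1}(\C)$ in place of $\Sp_4(\C)$, and one would like the corollary to hold for all $n$ with suitable weights. No choice of weights achieves this.

\begin{theorem}\label{higher}
For every $n\geq4$ there is an irreducible representation $\tau$ of $\GSp_{2n}(E)$ with $Y(\tau)=\emptyset$ such that $\Hom_{\GSp_{2n}(F)}(\tau,\chi\circ\simi)\neq0$ both for $\chi=1$ and for $\chi=\omega_{E/F}$.
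\end{theorem}

We treat $H^+$ and $H^-$ together as the $\GSpin$ groups of two quadratic spaces. The basic tool is Mackey theory in smooth homology, as in \cite{BD,Ya}; see also \cite{Of}. The difficulty lies in the connecting maps between orbits. We determine them by a first-order deformation of the inducing data, and by comparing different induced representations with the same constituents. The higher Ext groups cannot be avoided in this argument, since $\Hom_{H^+}(-,\C)$ is not exact in types V and VI. Lu's theorem is used only for supercuspidals and for types VIII, IXa and XIa.

Section \ref{s2} contains the homological lemmas and the orbit computation. Theorem \ref{main} is proved in \S\ref{s3}, Theorem \ref{galois} and its corollary in \S\ref{s4}, and Theorem \ref{higher} in \S\ref{s5}.

\section{The homology of induced representations}\label{s2}
\subsection{Notation}
\begin{itemize}
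\item A condition in square brackets stands for $1$ if it holds and for $0$ otherwise.
\item Induction is normalized, and $r$ is the normalized Jacquet functor of $\GL_2(E)$. Thus $r(\St_\mu)=(\mu\nu^{1/2},\mu\nu^{-1/2})$ and $r(\one_\mu)=(\mu\nu^{-1/2},\mu\nu^{1/2})$. On $r(\pi(x,x))$, each $\mathrm{diag}(u,1)$ with $|u|\neq1$ acts by a Jordan block of size two.
\item $E^1$ is the group of elements of norm one. We fix a character $c$ of $E^\times$ with $c/c^\sigma=\omega$. Then $\pi\otimes c^{-1}$ is $\sigma$-invariant if and only if $\pi^*\cong\pi'$.
\item $\Un^+$ and $\Un^-$ are the unitary groups of the split and the anisotropic Hermitian plane.
\item $(G_0,\Gamma)$ is either $(G,H^\ep/F^\times)$, or $\GL_2(E)$ together with one of $\PGL_2(F)$, $D^\times/F^\times$, $\Un^\pm$. Representations have a central character, trivial on $F^\times$ unless $\Gamma=\Un^\pm$.
\item $H_i(I)=H_i(\Gamma,I)$ is smooth homology, and $p(I)=p(\Gamma,I)=\sum_i\dim H_i(I)t^i$.
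\end{itemize}

\subsection{Mackey theory}
We use the standard properties of smooth homology \cite[\S1]{BD}, \cite[\S2]{PrExt}. The space $\Ext^i_\Gamma(I,\C)$ is dual to $H_i(I)$ and vanishes above the split rank. Compact and unipotent groups have no higher homology. A supercuspidal representation of $G_0$ restricts to a projective representation of $\Gamma$. A character $x$ of $F^\times$ or $E^\times$ has polynomial $[x=1](1+t)$.

Let $I=\Ind_R^{G_0}\varrho$ with $R$ parabolic. For a locally closed $\Gamma$-stable subset $O$ of $R\backslash G_0$, let $I_O$ be the space of compactly supported sections over $O$. If $O'$ is open in $O$, the sequence $0\to I_{O'}\to I_O\to I_{O\smallsetminus O'}\to0$ is exact. Suppose that $O$ is an orbit, and conjugate $R$ so that it is the base point. If the stabilizer is $L\ltimes N_0$ with $L$ reductive and $N_0$ unipotent, Shapiro's lemma gives
\begin{equation}\label{shapiro}
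H_*(\Gamma,I_O)=H_*\big(L,(\varrho\otimes\delta_R^{1/2})_{N_0}\otimes\delta_{LN_0}^{-1}\big).
\end{equation}
We call $p(I_O)$ the \emph{contribution} of $O$.

\begin{lemma}\label{block}
Fix a cuspidal support and an integer $d\geq0$. Suppose that $H_i(I)=0$ for all $i\geq d$ and all $I$ induced from an irreducible supercuspidal representation in this support. Then the same holds for every representation of finite length with this support.
\end{lemma}
\begin{proof}
Use descending induction on $i$. An irreducible $\tau$ embeds in such an $I$, and the sequence $H_{i+1}(I/\tau)\to H_i(\tau)\to H_i(I)$ is exact. The case of finite length follows.
\end{proof}

\begin{lemma}\label{deform}
Let $R$ be maximal, and let $\varrho$ be irreducible and invariant under the nontrivial element of the relative Weyl group. Put $I=\Ind_R^{G_0}\varrho$. Suppose that the closed orbit $O$ of $F$-rational parabolic subgroups contributes $1+t$, and that its complement contributes a constant $m$.
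\begin{enumerate}[(i)]
\item If $I$ is irreducible, then $p(I)=m$.
\item Suppose that $\varrho$ is unitary and $I=I_1\oplus I_2$ with $I_1,I_2$ irreducible and inequivalent. If $H_0(I_2)=0$, then $H_1(I_1)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Realize $I(z)=\Ind(\varrho\otimes\delta_R^z)$ on a space independent of $z$. Reduction modulo $z^2$ gives a self-extension of $I$, with connecting map $\beta:H_1(I)\to H_0(I)$. In the same way we get $\beta_O:H_1(I_O)\to H_0(I_O)$, compatible with $\beta$.

For $O$ the modulus characters in \eqref{shapiro} cancel, so $H_*(I_O)=H_*(L,\varrho)$. The centre of $L$ acts trivially on $\varrho$, because $H_0(I_O)\neq0$. Hence some central element of $L$ acts on $\varrho\otimes\delta_R^z$ modulo $z^2$ by $1+kz$ with $k\neq0$. Multiplication by $z$ is therefore zero on coinvariants. So $\beta_O$ is surjective, hence bijective. By hypothesis $H_i(I)\to H_i(I_O)$ is injective for $i\geq1$. It follows that $\beta$ is injective and that $H_i(I)=0$ for $i\geq2$.

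The standard intertwining operator $M(z):I(z)\to I(-z)$ is rational and nonzero \cite[IV.1]{Wa}. After multiplying by a power of $z$, we may assume that it is holomorphic at $0$ with value $M_0\neq0$. The self-extensions defined by $I(z)$ and $I(-z)$ have opposite classes, so
\[M_0\beta=-\beta M_0 .\]
In case (i), $M_0$ is a scalar. Thus $\beta=0$ and $H_1(I)=0$, and the Euler characteristic gives $\dim H_0(I)=m$.

In case (ii), $I(z)$ is irreducible and unitary for small imaginary $z\neq0$, so $M(z)$ is a multiple of an isometry. The same then holds for $M_0$, which therefore acts on $I_1$ by a nonzero scalar. Hence the component $H_1(I_1)\to H_0(I_1)$ of $\beta$ is zero. As $H_0(I_2)=0$, the injective map $\beta$ kills $H_1(I_1)$.
\end{proof}

\subsection{The distinction problem for $\GL_2$}
Put $g^+(\pi)=p(\PGL_2(F),\pi)$ and $g^-(\pi)=p(D^\times/F^\times,\pi)$. Both are defined to be $0$ if $\omega_\pi|_{F^\times}\neq1$. Put $u^\pm(\pi)=p(\Un^\pm,\pi)$. The constant terms in the next lemma are well known.

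\begin{lemma}\label{gl2}
Let $\pi$ be an irreducible representation of $\GL_2(E)$.
\begin{enumerate}[(i)]
\item $(g^+(\pi),g^-(\pi))$ is $(1,1)$ for $\pi\in\cD$, $(1+t,0)$ for $\pi\in\cZ$, and $(0,0)$ otherwise. For the reducible principal series $\pi(\mu\nu^{\pm1/2},\mu\nu^{\mp1/2})$, both $g^+$ and $g^-$ equal $[\mu^*=\mu]$.
\item $p(\GL_2(F),\pi)=(1+t)g^+(\pi)$.
\item $u^\pm(\pi)=[\pi^\sigma\cong\pi]$ if $\pi$ is elliptic, and $u^\pm(\pi(x,x))=2[x^\sigma=x]$.
\end{enumerate}
\end{lemma}
\begin{proof}
For supercuspidal $\pi$ only degree zero occurs. There (i) follows from \cite{Fl}, \cite[Theorem C]{Pr92} and \cite[Theorem 6.2]{GR}, and (iii) from \cite[Theorem 0.2]{FLO}; see also \cite[Theorem 3]{BP22}.

For $\pi(x,y)$, apply \eqref{shapiro} to $\mathbb P^1(E)$. The groups in (i) have one open orbit, with stabilizer $E^\times/F^\times$ and contribution $[y=x^*]$. For $\PGL_2(F)$ there is also a closed orbit, contributing $[x|_{F^\times}=y|_{F^\times}=1](1+t)$. The groups $\Un^\pm$ have two open orbits, each with stabilizer $E^1\times E^1$ and contribution $[x^\sigma=x][y^\sigma=y]$. For $\Un^+$ there is also a closed orbit, contributing $[y=x^\sigma](1+t)$. Open and closed orbits contribute together only if $x=y$, and then Lemma \ref{deform}(i) applies.

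The closed orbits contribute nothing to a reducible principal series. By Lemma \ref{block}, $\St_\mu$ and $\one_\mu$ have no higher homology. The value for $\one_\mu$ is clear, and that for $\St_\mu$ follows by subtraction. In particular $\St_\mu\in\cD$ if and only if $\mu|_{F^\times}=\omega_{E/F}$.

Part (ii) follows from the Hochschild--Serre spectral sequence for the centre. It degenerates because $\PGL_2(F)$ has split rank one.
\end{proof}

\subsection{Double cosets}
Write $H^\ep=\GSpin(V^\ep)$, where $V^+$ and $V^-$ are five-dimensional quadratic spaces over $F$ of Witt index $2$ and $1$. Then $\Gamma=\SO(V^\ep)$ and $G=\GSpin(V^\ep\otimes E)$. The stabilizer of an isotropic subspace $X\subset V^\ep\otimes E$ has Levi factor $\GL(X)\times\GSpin(X^\perp/X)$, where $\simi=\det$ on $\GL(X)$. A line gives the Siegel parabolic $P$, with Levi factor $E^\times\times\GL_2(E)$. A plane gives the Klingen parabolic $Q$, with Levi factor $\GL_2(E)\times E^\times$, the second factor being the centre of $G$. Put
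\[I_P(a,\pi)=\Ind_P^G(a\boxtimes\pi)\quad(\omega_\pi=\omega),\qquad I_Q(\pi)=\Ind_Q^G(\pi\boxtimes\omega).\]
In the notation of \cite{RS} these are $(a'^{-1}\pi)\rtimes a'$ and $\omega_\pi\omega^{-1}\rtimes\pi'$. The principal series with parameter $a+b+b'+a'$ is $I_P(a,\pi(b,b'))=I_Q(\pi(a,b))$.

\begin{proposition}\label{orbits}
Let $\pi$ be irreducible or a principal series. The flag varieties of $P$ and $Q$ each consist of an open, a middle and a closed stratum, some of which may be empty. Their contributions are
\[\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
&I_P(a,\pi)&I_Q(\pi)\\ \hline
\text{open}&[a^*=a']\,(g^+(\pi)+g^-(\pi))&u^\ep(\pi\otimes c^{-1})\\
\text{middle}&[\ep=+]\,[(a^*,a^{*\prime})\text{ occurs in }r(\pi)]\,(1+t)&n(\pi)(1+t)\\
\text{closed}&[a|_{F^\times}=1]\,(1+t)\,g^\ep(\pi)&[\ep=+]\,(1+t)\,g^+(\pi)
\end{array}\]
Here $n(\pi)$ is the number of distinct constituents $(x,y)$ of $r(\pi)$ with $x|_{F^\times}=1$ and $y^*=y'$.
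\end{proposition}
\begin{proof}
An isotropic subspace $X$ carries the Hermitian form $h(v,w)=(v,w^\sigma)$. Since $\Oo(V^\ep)=\SO(V^\ep)\times\{\pm1\}$, Witt's theorem describes the $\Gamma$-orbits.

\emph{The closed strata} consist of the $X$ with $X=X^\sigma$. Such planes exist only for $\ep=+$. The modulus characters cancel. For a line, $L$ is $F^\times\times\PGL_2(F)$ or $F^\times\times D^\times/F^\times$, according to $\ep$. For a plane, $L=\GL_2(F)$. This gives the last row.

\emph{The open strata} consist of the $X$ for which $h$ is nondegenerate. The orbits correspond to the classes of Hermitian spaces whose trace form embeds in $V^\ep$. Both Hermitian lines embed; one has an isotropic and the other an anisotropic ternary complement. The split Hermitian plane embeds only in $V^+$, and the anisotropic one only in $V^-$. The stabilizer is the product of $\Un(X)$ and the special orthogonal group of the complement, and the modulus characters are trivial on it.

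An element $g\in\Un(X)$ lifts to $H^\ep$ as $gz$, where $g\in\GL(X)$ and the central element $z\in E^\times$ satisfies $z^\sigma/z=\det g$. For a line this is read off from the torus $\GSpin_2$. For a plane it follows by considering the diagonal torus and the simply connected group $\mathrm{SU}(X)$. Since $\omega(z)=c(\det g)^{-1}$, we obtain the first row.

\emph{The remaining lines} are those for which $X+X^\sigma$ is an isotropic plane. They exist only for $\ep=+$, and form one orbit. The group $N_0$ is the unipotent radical of the stabilizer in $\Gamma$ of this plane. It maps onto the unipotent radical of a Borel subgroup of $\GL_2(E)$. We have $L=E^\times$, and $u\in L$ acts by $(u,u^\sigma)$ on $(X,X^\sigma)$. If $B_0$ is the resulting Borel subgroup of $G$, then $\delta_{LN_0}(u)=|u|_E^2=\delta_{B_0}^{1/2}(u)$. So the coefficient module in \eqref{shapiro} is $r(\pi)$, on which $u$ acts by $a(u)\,\mathrm{diag}(u^\sigma,1)$.

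\emph{The remaining planes} are those for which $\ell=X\cap X^\sigma$ is a line. Indeed, if $X\cap X^\sigma=0$, the radical of $X+X^\sigma$ has even dimension at most one, so $h$ is nondegenerate. Now $X/\ell$ is a nonrational isotropic line in $\ell^\perp/\ell$, and such lines form one orbit. We have $L=F^\times\times E^1$, and $N_0\cong F^3$ maps onto the unipotent radical of the stabilizer of $\ell$ in $\GL(X)$. Again $\delta_{LN_0}(u,v)=|u|_F^3=\delta_{B_0}^{1/2}(u,v)$. The element $(u,v)$ acts on a constituent $(x,y)$ of $r(\pi)$ by $x(u)\,(yc^{-1})(v)$.

The middle row follows, since a unipotent Jordan block has one-dimensional kernel and cokernel after subtracting the identity.
\end{proof}

\section{The distinguished representations of $\GSp_4(E)$}\label{s3}
This section proves Theorem \ref{main}. All composition series are taken from \cite[\S2.2]{RS}. We often use that a character of $E^\times$ trivial on $F^\times$ is unitary, and that $\mu^*=\mu$ if and only if $\mu|_{F^\times}\in\{1,\omega_{E/F}\}$.

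\subsection{Irreducible induced representations}
We begin with the only case in which three strata interact.

\begin{lemma}\label{singular}
Let $\omega=1$ and $\tau=I_P(1,\pi(1,1))=I_Q(\pi(1,1))$. Then $p^+(\tau)=2$.
\end{lemma}
\begin{proof}
Take $c=1$, and realize $\tau$ on the variety of isotropic flags $\ell\subset X$. Let $\Omega$ and $\Omega'$ be the sets where $X$ lies in the open and the middle stratum. The set $\Omega$ consists of two open orbits $O_1,O_2$, indexed by the two classes of nondegenerate Hermitian lines $\ell$, and an orbit $O_3$ where $h|_\ell=0$. Let $O_4\subset\Omega'$ be the orbit where $\ell\neq X\cap X^\sigma$. With a suitable numbering, $O_1\cup O_4$ and $O_2$ are the inverse images of the two open orbits of lines. By Proposition \ref{orbits} and the proof of Lemma \ref{gl2}, the contributions are
\[O_1,\ O_2,\ O_1\cup O_4:\ 1;\qquad O_3,\ O_4,\ \Omega':\ 1+t;\qquad \Omega:\ 2.\]

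For $j=3,4$ consider the connecting map
\[\partial_j:H_1(\tau_{O_j})\longrightarrow H_0(\tau_{O_1})\oplus H_0(\tau_{O_2})=\C^2 .\]
The values above show that both maps are injective, and that the image of $\partial_4$ is the first coordinate axis. The map $\partial_3$ is the connecting map for the restriction of $\pi(1,1)$ to $\Un^+$. The unitary similitude group acts on that exact sequence and interchanges the two open orbits. So the image of $\partial_3$ is not a coordinate axis.

It follows that $H_1(\tau_{O_4})\to H_0(\tau_\Omega)$ is nonzero. This map factors through the one-dimensional space $H_1(\tau_{\Omega'})$, so $H_1(\tau_{\Omega'})\to H_0(\tau_\Omega)$ is injective. Hence $\Omega\cup\Omega'$ contributes $2$. The closed orbit of planes contributes $1+t$, and $\tau$ is irreducible. Now apply Lemma \ref{deform}(i).
\end{proof}

\subsubsection{Types I, II and X}
Here $\tau=\tau(\pi_1,\pi_2)=I_P(a,\pi_2)$, where $\pi_1=\pi(a,a')$ is irreducible. Note that $\pi_1\in\cD$ if and only if $a^*=a'$. The middle stratum contributes only if $\ep=+$ and $\pi_2\cong\pi_1^*$.

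Suppose first that it does not contribute. The other contributions vanish unless $\pi_1,\pi_2\in\cD\cup\cZ$. If one of the two lies in $\cZ$, we may take it to be $\pi_1$. Then only the closed orbit contributes, and $p^\ep(\tau)=(1+t)g^\ep(\pi_2)$. If both lie in $\cD$, the open stratum contributes $2$. The closed orbit contributes $0$ unless $a|_{F^\times}=1$, in which case $a=a'$ and it contributes $1+t$. By Lemma \ref{deform}(i), $p^\ep(\tau)=2$ in either case.

Now suppose that $\ep=+$ and $\pi_2\cong\pi_1^*$. If $\pi_1\notin\cD\cup\cZ$, only the middle stratum contributes and $p^+(\tau)=1+t$. Otherwise $\pi_1\cong\pi_2$, and we use the presentation $\tau=I_Q(\pi(a,a))$.
\begin{itemize}
\item If $\pi_1\in\cZ$, only the closed orbit contributes, and $p^+(\tau)=1+t$.
\item If $\pi_1\in\cD$ and $a|_{F^\times}\neq1$, only the open orbit contributes, and $p^+(\tau)=2$.
\item If $\pi_1\in\cD$ and $a|_{F^\times}=1$, twist by $a^{-1}\circ\simi$. Lemma \ref{singular} gives $p^+(\tau)=2$.
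\end{itemize}
These values are rows B1, B3, B4 and B5.

\subsubsection{Types III and VII}
Here $\tau=I_Q(\pi)\cong I_Q(\pi')$. In type VII we have $r(\pi)=0$. In type III the first coordinates of $r(\pi)$ and $r(\pi')$ have product $\omega\nu^{\pm1}$, so one of them is not unitary. We may thus assume that $n(\pi)=0$. The open orbit contributes $[\pi^*\cong\pi']$ and the closed orbit $[\ep=+][\pi\in\cD](1+t)$. If both are nonzero, then $\pi\cong\pi'$ and Lemma \ref{deform}(i) gives $p^+(\tau)=1$. This proves C1 and C2.

\subsection{Supercuspidals and types VIII, IX, XI}
We need the following part of \cite[Theorem 1.1 and \S5.3]{Lu}.

\begin{theorem}[Lu]\label{lu}
Let $\tau$ be supercuspidal or of type {\rm VIII, IXa} or {\rm XIa}. The pair
\[(\dim\Hom_{H^+}(\tau,\C),\ \dim\Hom_{H^-}(\tau,\C))\]
is equal to
\begin{itemize}
\item $(1,1)$ if $\phi_\tau$ is irreducible and conjugate-orthogonal;
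\item $(2,2)$ for $\tau(\pi_1,\pi_2)$ with $\pi_1\not\cong\pi_2$ in $\cD$, and $(2,1)$ for $\tau(\pi,\pi)$ with $\pi\in\cD$;
\item $(1,0)$ for $\tau(\pi,\pi^*)$ and $(0,1)$ for $\tau^-(\pi,\pi^*)$, with $\pi\notin\cD$;
\item $(0,0)$ in all other cases.
\end{itemize}
\end{theorem}

In the third line of \cite[Theorem 1.1(ii)]{Lu} the two kinds of distinction are interchanged by a misprint. We have stated what is proved there, in cases (B1) and (B3) of \S4.4.

Supercuspidal representations have no higher homology, so Theorem \ref{main} holds for them. Below, $\rho$ is a unitary supercuspidal representation of $\GL_2(E)$.

\subsubsection{Type VIII}
We have $I_Q(\rho)=\tau(\rho,\rho)\oplus\tau^-(\rho,\rho)$ with $\omega_\rho=\omega$. Unless $\ep=+$ and $\rho\in\cD$, only the open orbit contributes, and Theorem \ref{lu} gives the whole answer. In the remaining case the contributions are $1$ and $1+t$. So $H_2=0$ and the Euler characteristic is $1$. By Theorem \ref{lu}, $H_0$ of the two summands has dimensions $2$ and $0$. Hence $\dim H_1(I_Q(\rho))=1$, and by Lemma \ref{deform}(ii) this class belongs to $\tau^-(\rho,\rho)$. This is B7.

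\subsubsection{Types IX and XI}
Only the open strata contribute to $I_Q(\rho\nu^{\pm1/2})$ and $I_P(\mu\nu^{\pm1/2},\rho)$. By Lemma \ref{block} the constituents have no higher homology. Thus $p^\ep$ is additive, and
\[p^\ep(\mathrm{IXa})+p^\ep(\mathrm{IXb})=[\rho^*\cong\rho],\qquad
p^\ep(\tau(\St_\mu,\rho))+p^\ep(\tau(\one_\mu,\rho))=2[\mu^*=\mu][\rho\in\cD].\]
The parameter of IXa is the tensor product of $\phi_\rho$ with the standard representation of $\SL_2(\C)$. It is conjugate-orthogonal exactly when $\phi_\rho$ is conjugate-symplectic. Subtracting the values in Theorem \ref{lu} gives A4, A5 and B1 for these types.

\subsection{Reducible principal series}
\subsubsection{Type IV}
The principal series with this support are $I_P(a,\pi(b,b'))$, where the real exponents of $a$ and $b$ have absolute values $1/2$ and $3/2$ in some order. Only the open stratum can contribute. It does so in degree zero, and only if $\mu^*=\mu$. By Lemma \ref{block} we may assume that $\mu^*=\mu$, and then $p^\ep$ is additive. We have
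\[\begin{array}{l|l|l}
&\text{constituents}&p^\ep\\ \hline
I_P(\mu\nu^{3/2},\St_\mu)&\mathrm{IVa,\ IVc}&2[\mu|_{F^\times}=\omega_{E/F}]\\
I_P(\mu\nu^{3/2},\one_\mu)&\mathrm{IVb,\ IVd}&2[\mu|_{F^\times}=1]\\
I_Q(\one_{\mu\nu})&\mathrm{IVc,\ IVd}&1
\end{array}\]
Since IVd is the character $\mu\circ\simi$, we have $p^\ep(\mathrm{IVd})=[\mu|_{F^\times}=1]$. Rows A2 and A3 follow.

\subsubsection{Types V and VI}
The Weil group acts by $(\mu_1+\mu_2)(\nu^{1/2}+\nu^{-1/2})$ with $\mu_1^2=\mu_2^2=\omega$. Type VI is the case $\mu_1=\mu_2$. Put
\[\tau_a=\tau(\St_{\mu_1},\St_{\mu_2}),\qquad \tau_c=\tau(\one_{\mu_1},\St_{\mu_2}),\qquad \tau_d=\tau(\one_{\mu_1},\one_{\mu_2}).\]
Let $\tau_b$ be $\tau(\St_{\mu_1},\one_{\mu_2})$ in type V and $\tau^-(\St_{\mu_1},\St_{\mu_1})$ in type VI. There are exact sequences
\begin{align}
0\to\tau_a\to I_P(\mu_1\nu^{1/2},\St_{\mu_2})\to\tau_c\to0,&\qquad 0\to\tau_c\to I_P(\mu_1\nu^{-1/2},\St_{\mu_2})\to\tau_a\to0,\label{seqS}\\
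0\to\tau_d\to I_P(\mu_1\nu^{-1/2},\one_{\mu_2})\to\tau_b\to0,&\qquad 0\to\tau_b\to I_P(\mu_1\nu^{1/2},\one_{\mu_2})\to\tau_d\to0.\label{seq1}
\end{align}
The closed orbit never contributes. The middle stratum contributes nothing to the induced representations on the left, and $[\ep=+][\mu_1^*=\mu_2](1+t)$ to those on the right.

Apply Proposition \ref{orbits} and Lemma \ref{block} to the principal series with this support. We find that $H_2$ vanishes on all four constituents. If $\ep=-$ or $\mu_1^*\neq\mu_2$, so does $H_1$. If $*$ does not preserve the set $\{\mu_1,\mu_2\}$, all homology vanishes.

We use the following observation.
\begin{quote}
$(\dagger)$ Let $0\to\alpha\to I\to\gamma\to0$ and $0\to\gamma\to I'\to\alpha\to0$ be one of the pairs \eqref{seqS}, \eqref{seq1}. If $p(I)=0$ and $p(I')=k(1+t)$, then $p(\alpha)=k$ and $p(\gamma)=kt$.
\end{quote}
Indeed, the first sequence gives $H_0(\gamma)=0$, $H_1(\alpha)\cong H_2(\gamma)=0$ and $H_0(\alpha)\cong H_1(\gamma)$. The second then gives $H_1(\gamma)\cong H_1(I')$. Three cases remain.

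\emph{Case 1: $\mu_1\neq\mu_2$ and $\mu_i^*=\mu_i$.} Here $p^\ep$ is additive, and
\[p^\ep(\tau(\St_{\mu_1},\pi_2))+p^\ep(\tau(\one_{\mu_1},\pi_2))=2[\pi_2\in\cD]\qquad\text{for }\pi_2\in\{\St_{\mu_2},\one_{\mu_2}\}.\]
The same holds with the indices interchanged. For each $i$, exactly one of $\St_{\mu_i}$ and $\one_{\mu_i}$ lies in $\cD$. So $p^\ep(\tau(\pi_1,\pi_2))=2[\pi_1\in\cD][\pi_2\in\cD]$, which is B1.

\emph{Case 2: $\mu_1\neq\mu_2=\mu_1^*$.} The open stratum does not contribute, and $(\dagger)$ applies to both pairs with $k=[\ep=+]$. This gives B6 for $\tau_a,\tau_d$ and B9 for $\tau_b,\tau_c$.

\emph{Case 3: $\mu_1=\mu_2=\mu=\mu^*$.} We also have
\[I_Q(\St_\mu)=\tau_a\oplus\tau_b,\qquad I_Q(\one_\mu)=\tau_c\oplus\tau_d .\]
Put $k=[\ep=+]$. Suppose that $\mu|_{F^\times}=\omega_{E/F}$, so that $\St_\mu\in\cD$ and $\one_\mu\notin\cD$. Then $(\dagger)$ applies to \eqref{seq1} and gives $p^\ep(\tau_d)=k$ and $p^\ep(\tau_b)=kt$. Only the open orbit contributes to $I_Q(\one_\mu)$, so $p^\ep(\tau_c)=1-k$. The induced representation on the left of \eqref{seqS} has polynomial $2$, so $p^\ep(\tau_a)=1+k$. These are B6, B7, B10 and B2.

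If $\mu|_{F^\times}=1$, apply $(\dagger)$ to \eqref{seqS}, and then use $I_Q(\St_\mu)$ and \eqref{seq1} in the same way. We get
\[p^\ep(\tau_a)=k,\quad p^\ep(\tau_c)=kt,\quad p^\ep(\tau_b)=1-k,\quad p^\ep(\tau_d)=1+k .\]
These are B6, B9, B8 and B2. Every type has now been treated, and Theorem \ref{main} is proved.\qed

\section{The Prasad conjecture for $\GSp_4$ without genericity}\label{s4}
\subsection{Notation}
\begin{itemize}
\item $\chi_0$ is a character of $E^\times$ extending $\omega_{E/F}$. Thus $\chi_0^*=\chi_0$ and $\chi_0(s^2)=-1$, while $\omega(s^2)=1$.
\item $Y=Y(\tau\otimes\chi_0)$. It is defined by \eqref{defY} for the data of $\tau$, with $A^2=\lambda(s^2)$ replaced by $A^2=-\lambda(s^2)$. Theorem \ref{galois} for $\tau\otimes\chi_0$ is a comparison of $Y$ with $p^\pm(\tau)$.
\item A \emph{module} is a triple $U=(\lambda,N,\xi)$ of any dimension satisfying the commutation relations of the introduction. We put $U^\sharp=(\omega\cdot\lambda(s\,\cdot\,s^{-1}),\,|s|N,\,-|s|^{-1}\xi)$. The three conjugation conditions in \eqref{defY} say that $A:U\to U^\sharp$ is an isomorphism.
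\item For an irreducible representation $\pi$ of $\GL_2(E)$, $U(\pi)$ is its Weil--Deligne parameter, with $\xi\neq0$ if $\dim\pi=1$ and $\xi=0$ otherwise. We have $U(\pi)^\sharp\cong U(\pi^{*\prime})$.
\item $\langle Y\rangle$ is the sum of the terms $\dim\mathrm{Gr}^W_{k+i}H^k(Y)[\eta,\ep]\,t^i$. Each term is multiplied by a symbol $e$ if $\ep=-$, and by a symbol $d$ if $\eta\neq1$. We set $e^2=1$.
\end{itemize}

\subsection{The module attached to $\tau$}
By \cite[Table A.7]{RS}, the $|\cdot|^{-1}$-eigenspace of $\lambda$ in $\mathfrak{sp}_4$ is zero if $\lambda$ is that of type I, VII, VIII or X, or of a supercuspidal packet with $N=0$. The other cases are as follows.
\begin{itemize}
\item For $\lambda$ of type II, IV, V, IX or XI, it is a sum of one or two lines. A general $\xi$ is nonzero on exactly those lines whose opposite line does not occur in $N$.
\item In type III it is a line, unless $\omega_\pi=\omega\nu^{\pm1}$. In that case it is the standard representation of an $\SL_2$ centralizing $\lambda$. Either way, exactly one of $N$ and $\xi$ is nonzero.
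\item In type VI, $N$ and $\xi$ are symmetric $2\times2$ matrices with $N\xi=0$. For general $\xi$ their ranks add up to $2$.
\end{itemize}
In each case the centralizer of $(\lambda,N)$ has a dense orbit in \eqref{conormal}, so the module $U$ of $\tau$ is well defined. In family (A) it has only scalar endomorphisms. In family (B) it is the orthogonal sum $U(\pi_1)\oplus U(\pi_2)$. In family (C) it is the sum of the Lagrangians $U(\pi)$ and $U(\pi')$.

A \emph{conjugate duality of sign $\kappa$} on a module is a nondegenerate bilinear form $B$ such that
\begin{gather*}
B(\lambda(w)u,\lambda(sws^{-1})v)=B(u,v),\qquad B(v,u)=\kappa B(u,\lambda(s^2)v),\\
B(Nu,v)=-|s|B(u,Nv),\qquad B(\xi u,v)=|s|^{-1}B(u,\xi v).
\end{gather*}
For $\xi=0$ this is the usual notion. If $A\in\Sp(U)$, the form $B(u,v)=(u,A^{-1}v)$ is a conjugate duality of sign $\kappa$ exactly when $A$ is an isomorphism $U\to U^\sharp$ with $A^2=-\kappa\lambda(s^2)$.

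\begin{lemma}\label{sign}
Let $B$ have sign $\kappa$. Let $\phi$ be an irreducible conjugate-self-dual representation of $W_E$, and let $U_\pm$ be the $\phi\nu^{\pm1/2}$-isotypic parts of $U$. Then $(U_-/\ker N)\otimes\nu^{1/2}$ has a conjugate duality of sign $-\kappa$, and $(U_+/\ker\xi)\otimes\nu^{-1/2}$ has one of sign $\kappa$.
\end{lemma}
\begin{proof}
The form $B$ pairs $U_+$ and $U_-$ perfectly. Use the forms $B(u,Nv)$ on $U_-$ and $B(u,\xi v)$ on $U_+$. Since $\lambda(s^2)N=|s|^2N\lambda(s^2)$, we have
\[B(v,Nu)=\kappa B(Nu,\lambda(s^2)v)=-\kappa B\big(u,N\,|s^2|^{1/2}\lambda(s^2)v\big).\]
Likewise $B(v,\xi u)=\kappa B(u,\xi\,|s^2|^{-1/2}\lambda(s^2)v)$. Invariance under $W_E$ follows from the commutation relations.
\end{proof}

Suppose that a symplectic module $U$ has only scalar endomorphisms and that $U^\sharp\cong U$. The invariant symplectic form is unique up to a scalar, so there are exactly two isomorphisms $\pm A:U\to U^\sharp$ in $\Sp(U)$. They satisfy $A^2=-\kappa\lambda(s^2)$ for a sign $\kappa$, which Lemma \ref{sign} computes. It is the sign of $\mu$ or $\phi_\rho$ for $\one_\mu$, IVb, IVd and IXb, where $\xi$ joins the exponents $\pm1/2$. It is the opposite sign for $\St_\mu$, IVa, IVc and IXa, where $N$ joins them. We conclude:
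\begin{quote}
$(\ddagger)$ In family (A), $Y=\{\pm A\}$ in rows A1--A5 and $Y=\emptyset$ otherwise. For elliptic $\pi$, the module $U(\pi)$ has a conjugate duality of sign $+1$ if and only if $\pi\in\cD$.
\end{quote}

\subsection{The varieties of lifts}
We need the following cohomology computations. In each, the involution is multiplication by $-1$.
\begin{enumerate}[(a)]
\item A pair of opposite points has $\langle Y\rangle=1+e$. So does a smooth affine quadric $\sum x_j^2=1$ of dimension $2$ or $4$. It retracts onto an even-dimensional sphere, its top class is pure, and $-1$ is the antipodal map.
\item The varieties $\{g\in\SL_2:g^2=\pm1\}$ are as in (a). The varieties $\{g^2=1\}$ in $\GL_2$ and in $\Sp_4$ each consist of $\{\pm1\}$ and a quadric, and give $2+2e$.
\item The variety $\{g\in\Sp_4:g^2=-1\}$ is an affine bundle over the Lagrangian Grassmannian. Its cohomology is $\mathbb Q[x]/(x^4)$, where $x$ is the first Chern class of the $\sqrt{-1}$-eigenbundle. The involution sends $x$ to $-x$, so we get $2+2e$.
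\item The varieties $\C^\times$, $\SL_2$ and $\GL_2/\Oo_2$ (the invertible symmetric matrices) give $1+t$. Each has a single class of positive degree. Its degree and weight are $(1,2)$, $(3,4)$ and $(1,2)$ respectively. The involution extends to an action of a connected group, so it is trivial on cohomology.
\end{enumerate}

Suppose that $U=X\oplus X'$ is a sum of two Lagrangian submodules. The elements of $Y$ preserving $X$ and $X'$ correspond to the isomorphisms $X\to X^\sharp$ with square $-\lambda(s^2)$. Those interchanging $X$ and $X'$ correspond to the conjugate dualities of sign $+1$ on $X$.

\subsubsection{The group $\GL_2$}
For $\pi$ with central character $\omega$, let $Y_\pi\subset\SL_2(\C)$ be the analogue of $Y$. We claim that
\begin{equation}\label{Ypi}
\langle Y_\pi\rangle=1+e\ \text{ for }\pi\in\cD,\qquad \langle Y_\pi\rangle=1+t\ \text{ for }\pi\in\cZ,\qquad Y_\pi=\emptyset\ \text{ otherwise}.
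\end{equation}
For elliptic $\pi$ this is $(\ddagger)$. For $\pi(b,b')$ with $b\neq b'$, use the two Lagrangian lines. We get two points if $b^*=b'$, the variety $\C^\times$ if $b|_{F^\times}=1$, and nothing otherwise. For $\pi(b,b)$ we need $b^*=b$, and then $Y_\pi=\{A\in\SL_2:A^2=-b(s^2)\}$. This is a quadric when $b|_{F^\times}=1$ and two points otherwise.

\subsubsection{Family (B) with $\pi_1\not\cong\pi_2$}
In type VIc the variety $Y$ is empty. Otherwise $\mu^*=\mu$, and Lemma \ref{sign} would give $\mu$ both signs.

In all other cases $U(\pi_1)$ and $U(\pi_2)$ have no common $W_E$-constituent. They are the minimal nonzero nondegenerate submodules which are sums of isotypic components. Hence each $A\in Y$ preserves them or interchanges them.

If $\pi_2\not\cong\pi_1^*$, it preserves them, and $Y=Y_{\pi_1}\times Y_{\pi_2}$. The group $S$ acts trivially on cohomology, since each of its two factors is connected or central in $\SL_2$. By \eqref{Ypi} the nonzero values of $\langle Y\rangle$ are
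\[2+2e,\qquad (1+t)(1+e),\qquad (1+t)^2,\]
in agreement with B1, B3 and B4. In particular $Y=\emptyset$ in rows B9 and B10.

If $\pi_2\cong\pi_1^*$, it interchanges them. The restriction $A_1:U(\pi_1)\to U(\pi_2)^\sharp$ can be any isometric isomorphism, and the other block is $-\lambda(s^2)A_1^{-1}$. So $Y$ is a torsor under the centralizer of $U(\pi_1)$ in $\SL_2$. If $\pi_1$ is not elliptic, this group is $\C^\times$ or $\SL_2$. Then $\langle Y\rangle=1+t$, as in B5. If $\pi_1$ is elliptic, $Y$ consists of two points, interchanged both by $-1$ and by $(1,-1)\in S$. Then $\langle Y\rangle=1+de$, as in B6 and B8.

\subsubsection{Family (B) with $\pi_1\cong\pi_2=\pi$}
Here $Y$ is empty unless $\pi^*\cong\pi$, which we assume.

If $\pi$ is elliptic, then $U=U(\pi)\otimes\C^2$ and $S=\Oo_2$. Write $A=A_1\otimes g$ with a fixed isometry $A_1:U(\pi)\to U(\pi)^\sharp$. By $(\ddagger)$,
\[Y\cong\{g\in\Oo_2:g^2=1\}\ \text{ if }\pi\in\cD,\qquad Y\cong\{g\in\Oo_2:g^2=-1\}\ \text{ if }\pi\notin\cD .\]
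The first variety consists of $\{\pm1\}$ and the reflections. The reflections form a copy of $\C^\times$, on which a reflection acts by inversion. So $\langle Y\rangle=2+e+dt$, as in B2 and B7. The second consists of two rotations, interchanged by $-1$ and by every reflection. So $\langle Y\rangle=1+de$, as in B6 and B8.

If $\pi=\pi(b,b')$ with $b\neq b'$, then $S=\GL_2$, and we use the Lagrangian $X=b\otimes\C^2$. When $b^*=b'$ we get $Y\cong\{g\in\GL_2:g^2=1\}$ and $\langle Y\rangle=2+2e$, as in B1. When $b^*=b$, $Y$ is the variety of nondegenerate symmetric or alternating forms on $\C^2$, according to the sign of $b$. Then $\langle Y\rangle=1+t$, as in B5.

If $\pi=\pi(b,b)$, then $Y=\{A\in\Sp_4:A^2=-b(s^2)\}$. By (b) and (c), $\langle Y\rangle=2+2e$, as in B1.

\subsubsection{Family (C)}
Here $S$ is connected. Suppose that $U(\pi)$ and $U(\pi')$ have no common $W_E$-constituent. Then each $A\in Y$ preserves or interchanges these two Lagrangians. The first alternative gives two opposite points when $\pi^*\cong\pi'$. The second gives $\C^\times$ when $\pi\in\cD$. This agrees with C1 and C2. A common constituent occurs in two situations.

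In the first, $\pi\cong\pi'$ is supercuspidal. Since $\omega_\pi\neq\omega$, the form with similitude $\omega$ on $U(\pi)$ is symmetric. So $U=U(\pi)\otimes\C^2$ with $S=\SL_2$. The variety $Y$ is empty unless $\pi^*\cong\pi'$, and is then one of the two varieties $\{g\in\SL_2:g^2=\pm1\}$.

In the second, $\pi$ is $\St_a$ or $\one_a$ with $a/a'=\nu^{\pm1}$. Then $\pi\notin\cD$. The constituent of largest exponent shows that $Y$ is empty unless $\pi^*\cong\pi'$. In one of the two directions there is no nonzero homomorphism between $U(\pi)$ and $U(\pi')$, so $A$ is block triangular. There are two opposite choices for its diagonal part, and the remaining block satisfies homogeneous linear equations. Thus $Y$ is a pair of opposite affine spaces.

In both situations $\langle Y\rangle=[\pi^*\cong\pi'](1+e)$, as in C1.

\subsection{Proof of Theorem \ref{galois} and Corollary \ref{count}}
The computations above and $(\ddagger)$ agree with Theorem \ref{main} except in rows B9 and B10, where $Y=\emptyset$. In those two rows $p^+$ has no constant term, and exactly one coefficient of $p^\pm$ is nonzero. Their union is stable under twisting by $\chi_0$. This proves Theorem \ref{galois}.

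For the corollary, both sides vanish unless $\omega|_{F^\times}=1$. Conjugation by a scalar $z$ sends $A\sigma$ to $z^2A\sigma$. Hence the lifts correspond to the orbits of $S\times\{\pm1\}$ on $Y$. The tangent space of $Y$ at $A$ is the $(-1)$-eigenspace of the involution $\Ad A$ of $\mathrm{Lie}\,S$, which is also the tangent space of the $S$-orbit. So the orbits are open, and their number is $\dim H^0(Y)[1,+]$.

This differs from the right side of \eqref{formula} for $(\eta_\tau,\ep,i)=(1,+,0)$ only when $Y$ has an invariant pure class of positive degree. In our list that happens only in row B1, when a factor $Y_{\pi_i}$ is a quadric or $Y$ is the variety in (c). After twisting by $\chi_0$, these are the cases named in the corollary. In them there is one orbit and the multiplicity is $2$. Finally, no $\tau^-(\pi_1,\pi_2)$ has a constant term in $p^+$.\qed

\section{Proof of Theorem \ref{higher}}\label{s5}
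\subsection{The periods}
Let $\Pi$ be the representation of $\GL_4(E)$ induced from $\St_1\boxtimes\one_1$. It is irreducible, being unitarily induced, and its central character is trivial. Let $X$ be a four-dimensional Hermitian space of Witt index one.

\begin{lemma}\label{U4}
$\Hom_{\GU(X)}(\Pi,\chi\circ\simi)\neq0$ both for $\chi=1$ and for $\chi=\omega_{E/F}$.
\end{lemma}
\begin{proof}
The degenerate planes $Z\subset X$ form a closed subset of the Grassmannian. Each has a one-dimensional radical $\ell$. They form two closed $\Un(X)$-orbits, indexed by the class of the Hermitian line $Z/\ell$. The stabilizer of $Z$ preserves the flag $\ell\subset Z\subset\ell^\perp$. Its reductive part $E^\times\times E^1\times E^1$ acts on the graded pieces by $(u,v_1,v_2,u^{-\sigma})$. Its modulus character is $|u|_E^3$, which is the square root of the modulus character of the Borel subgroup of $\GL_4(E)$.

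The normalized Jacquet module of $\St_1\boxtimes\one_1$ is $(\nu^{1/2},\nu^{-1/2},\nu^{-1/2},\nu^{1/2})$, and this character is trivial on the stabilizer. By \eqref{shapiro}, each of the two orbits supports a nonzero $\Un(X)$-invariant form on $\Pi$. The group $\GU(X)/E^\times\Un(X)\cong F^\times/N_{E/F}E^\times$ acts on the invariant forms, and its nontrivial element interchanges the two orbits. So both of its characters occur.
\end{proof}

Put $m=n-4$. Let $R\subset\GSp_{2n}(E)$ be the stabilizer of an isotropic subspace of dimension four. Its Levi factor is $\GL_4(E)\times\GSp_{2m}(E)$, where $\GSp_0=\GL_1$. For real $x$ set
\[\tau_x=\Ind_R^{\GSp_{2n}(E)}\big(\Pi\nu^x\boxtimes|\simi|_E^{-2x}\big).\]
Its central character is trivial. By generic irreducibility \cite[Th\'eor\`eme 3.2]{Sa}, we can fix $x>m+2$ such that $\tau_x$ is irreducible.

The imaginary part of the Hermitian form makes $X$ a symplectic $F$-space of dimension eight. So we may choose $R$ opposite to $R^\sigma$, with
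\[R\cap\GSp_{2n}(F)=\{(g,g')\in\GU(X)\times\GSp_{2m}(F):\ \simi(g)=\simi(g')\}.\]
The character $|\det g|_E^x\,|\simi(g)|_E^{-2x}$ is trivial on this group. We use the following consequence of the theorem of Blanc and Delorme \cite{BD}, stated in \cite[Proposition 7.2]{Of}. If a parabolic subgroup $R$ is opposite to its image under an involution with fixed group $H$, and a finite length representation $\varrho$ of the Levi factor is $(R\cap H)$-distinguished, then $\Ind_R\varrho$ is $H$-distinguished. By Lemma \ref{U4} this applies to both $\tau_x$ and $\tau_x\otimes\chi_0$. Hence each of them has a nonzero period for both characters in Theorem \ref{higher}.

\subsection{The lifts}
It remains to show that one of $Y(\tau_x)$ and $Y(\tau_x\otimes\chi_0)$ is empty. By induction in stages, $\tau_x$ is the Langlands quotient attached to
\[\nu^{x+1/2},\ \St_{\nu^x},\ \nu^{x-1/2},\ \nu^m,\dots,\nu\]
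and a positive character of the similitude factor. So its parameter is $\lambda(w)=|w|^h$, where $h$ is a real element of a Cartan subalgebra of $\mathfrak{so}_{2n+1}$. The eigenvalues of $h$ on $\C^{2n+1}$ are $\pm(x+1/2)$ and $\pm(x-1/2)$, each taken twice, and $m,m-1,\dots,-m$. Let $X_\pm$ be the eigenspace for $x\pm1/2$.

Since $x>m+2$, the centralizer of $h$ in $\SO_{2n+1}$ is $\GL(X_+)\times\GL(X_-)\times T$, with $T$ a maximal torus of $\SO_{2m+1}$. For the same reason $N$ and $\xi$ lie in $\mathfrak{gl}(X_+\oplus X_-)\oplus\mathfrak{so}_{2m+1}$. The operator $N$ is a map $X_-\to X_+$ of rank one. A general $\xi$ is the sum of a regular nilpotent element of $\mathfrak{so}_{2m+1}$ and a map $\xi_0:X_+\to X_-$ with
\[\ker\xi_0=\mathrm{im}\,N,\qquad \mathrm{im}\,\xi_0=\ker N .\]

An element of either variety has the form $A=|s|^hg$, where $g\in\Spin_{2n+1}(\C)$ centralizes $h$ and $N$, and $\Ad(g)\xi=-\xi$. The last condition is $g^2=1$ for $Y(\tau_x)$ and $g^2=-1$ for $Y(\tau_x\otimes\chi_0)$. In both cases the image $(g_+,g_-,g_0)$ of $g$ in $\SO_{2n+1}$ has square one. If its $(-1)$-eigenspace has dimension $2k$, then $g^2=(-1)^k$ by a computation in the Clifford algebra.

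The element $g_0\in T$ acts by $-1$ on every simple root space, so it is uniquely determined. The eigenvalues of $g$ on $X_-/\ker N$ and $\mathrm{im}\,N$ are equal. Those on $X_+/\mathrm{im}\,N$ and $\ker N$ are opposite. Hence $\det g_+\det g_-=-1$, and the parity of $k$ is the same for all $g$. Therefore at most one of the two varieties is nonempty.\qed

\subsection{Further discussion}
The representations in Theorem \ref{higher} lie in nongeneric packets, so they do not bear on Prasad's original conjecture. They are built from the same pair, a Steinberg representation and a character, that gives the exceptions B9 and B10 in Theorem \ref{galois}. We do not know whether a weighted form of Corollary \ref{count} holds for $\GSp_6$.

\end{document}
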